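\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HC}{\mathcal{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\modu}{mod}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Invariant annuli and length spectra]{Invariant annuli and a dichotomy for length spectra on hyperbolic components}
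\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that on every hyperbolic component of rational maps the length spectrum is either proper or uniformly bounded. An unbounded component is of the second kind exactly when its maps have an invariant annulus. The main step is a lower bound for the modulus of this annulus. For disconnected Julia sets the bound depends only on the degree and does not require hyperbolicity. This answers two questions of Luo. We also give an explicit hyperbolic component with connected Julia sets that contains a degenerating sequence with bounded multipliers. Thus nested Julia sets, which were stated to characterize such components, are sufficient but not necessary.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A sequence in the moduli space $\M_d$ of rational maps of degree $d\ge2$ \emph{degenerates} if it leaves every compact set. For polynomials, this forces the multiplier of some cycle to blow up \cite{DM08}. For rational maps it does not, as the flexible Latt\`es maps and McMullen's maps $z^2+\lambda/z^3$ show. In this paper, we determine what happens inside a hyperbolic component.

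\subsection*{Length spectra and bounded escape}
Let $\HC\subset\M_d$ be a hyperbolic component and $[f]\in\HC$. The \emph{length} of a cycle $C\subset J(f)$ of period $|C|$ is
$$L(C,[f])=\log|(f^{|C|})'(z)|,\qquad z\in C.$$
Following Luo \cite{Luo22}, we say that $\HC$ admits \emph{bounded escape} if it contains a degenerating sequence along which the lengths of the cycles of each period stay bounded. We measure degeneration by the function $r([f])$ of \cite[\S3]{Luo22}, which tends to infinity exactly along degenerating sequences.

A Julia set is \emph{nested} if it is disconnected and all of its components separate the same two points. Theorem 1.5 of \cite{Luo22} states that $\HC$ admits bounded escape if and only if its Julia sets are nested. That paper ends with two questions.
\begin{enumerate}
\item If $\HC$ admits bounded escape, are the multipliers bounded along \emph{every} degenerating sequence in $\HC$?
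\item On a nested component, is the modulus of the annulus between the two extremal Julia components bounded below?
\end{enumerate}
We answer both affirmatively. We also find that the characterization needs a correction, which uses the following notion.

\begin{defn}
Let $K_0,K_1\subset\hat\C$ be disjoint non-degenerate continua, each with connected complement. The annulus $A=\hat\C-(K_0\cup K_1)$ is \emph{invariant} under a rational map $f$ if
\begin{enumerate}
\item $f^{-1}(A)$ consists of $k\ge2$ disjoint essential subannuli of $A$;
\item $K_0$ and $K_1$ are components of $\hat\C-f^{-1}(A)$.
\end{enumerate}
A hyperbolic component is \emph{annular} if its maps have an invariant annulus.
\end{defn}

This is a topological condition. Nested components are annular, with $A$ the annulus in the second question \cite[\S10]{Luo22}. Our main result is the following.

\begin{theorem}\label{Main}
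Let $\HC\subset\M_d$ be a hyperbolic component.
\begin{enumerate}
\item If $\HC$ is annular, there is a constant $\Lambda$ such that
$$L(C,[f])\le\Lambda|C|\quad\text{for all $[f]\in\HC$ and all cycles $C\subset J(f)$.}$$
\item If $\HC$ is not annular, there is an integer $N$ such that
$$\max_{|C|\le N}L(C,[f])\ge r([f])/N\quad\text{for all $[f]\in\HC$ with $r([f])\ge N$.}$$
\end{enumerate}
\end{theorem}

\begin{cor}\label{MainCor}
A hyperbolic component admits bounded escape if and only if it is annular and unbounded. In that case $L(C,[f])/|C|$ is bounded uniformly over the whole component and over all cycles.
\end{cor}

\subsection*{A priori bounds}
The first part of Theorem \ref{Main} comes from lower bounds on $\modu A$. For the second question we obtain more than was asked: one bound holds for all nested components of a given degree.

\begin{theorem}\label{Uniform}
There are constants $c(d),\Lambda(d)>0$ with the following property. Let $f$ be any rational map of degree $d$ with disconnected Julia set and an invariant annulus $A$. Then
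$$\modu A\ge c(d),$$
and $|(f^q)'(z)|\le\Lambda(d)^q$ whenever $f^q(z)=z$.
\end{theorem}

The bound on the modulus fails without disconnectedness: the Latt\`es map induced by $z\mapsto2z$ on $\C/(\Z+iy\Z)$ has an invariant annulus of modulus $y/2$, for every $y>0$.

For connected Julia sets we get a bound on each component. Any two maps in $\HC$ are related by an orientation preserving homeomorphism of $\hat\C$ that is a conjugacy near the Julia sets \cite{McM88,McMS98}. We call such a homeomorphism a \emph{marking}. Markings carry invariant annuli to invariant annuli.

\begin{theorem}\label{Connected}
Let $\HC$ be a hyperbolic component with connected Julia sets, and let $A$ be an invariant annulus of one of its maps. Then $\inf\modu\phi(A)>0$, where $\phi$ ranges over all markings onto maps in $\HC$.
\end{theorem}

To prove these bounds, we suppose that $\modu A\to0$, rescale the hyperbolic metrics of the disks $A\cup K_i$ by $\modu A$, and pass to limiting $\R$-trees. We show that the limiting dynamics is expanding wherever it does not fold. The Schwarz lemma then forces every Fatou component in $K_i$ to collapse to a point (\S\ref{SecCollapse}). This is impossible if the Julia set is disconnected. If it is connected, we reach a contradiction by comparing with the center of $\HC$ (\S\ref{SecConnected}).

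\subsection*{Bounded escape with connected Julia sets}
\begin{theorem}\label{Example}
Let $Q(z)=(3z-z^3)/2$ and
$$f_R(z)=\Big(\frac1{Q(z)}+\frac1{Q(R/z)}\Big)^{-1}.$$
For all large real $R$, the maps $f_R$ lie in one hyperbolic component of $\M_6$ and have connected Julia sets. As $R\to\infty$, the class $[f_R]$ degenerates and the multipliers stay bounded.
\end{theorem}

So the `only if' direction of \cite[Theorem 1.5]{Luo22} is not correct as stated. The gap is in the proof of Theorem 11.11 there, where the Julia set is concluded to be disconnected because the Julia set of the limiting map is a Cantor set. A complementary interval of that Cantor set need not come from an annular Fatou component. The results of \cite{Luo22} that we use do not depend on this step. Our proof of Theorem \ref{Main}(2) follows the strategy of that paper, with the corrected conclusion.

\subsection*{Comparison with Kleinian groups}
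Along a degenerating sequence of discrete faithful representations, the length of some closed geodesic always tends to infinity \cite{MS84}. Theorem \ref{Main} says that this properness persists for rational maps except on annular components, where no cycle becomes long in any direction of degeneration.

\subsection*{Notes and references}
Non-Archimedean limits of sequences are constructed in \cite{Luo22} and, by another method, in \cite{FG24}. Limits without repelling classical cycles are classified in \cite{Luo22} and \cite{FRL25}. For meromorphic one-parameter families, Favre and Rivera-Letelier \cite{FRL25,Fav25} proved that either all multipliers stay bounded or most of them blow up. Gong \cite{Gon25} proved a version for sequences, in which both alternatives concern most cycles. These results treat one degeneration at a time, while Theorem \ref{Main} compares all degenerations in a component.

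An invariant annulus is a special case of an exact annular system in the sense of Cui, Peng and Tan \cite{CPT16}, who construct such systems for postcritically finite maps. Components with Cantor sets of circles as Julia sets are studied in \cite{McM88,WY17}.

The idea of proving a priori bounds by analyzing very small moduli is due to Kahn and Lyubich \cite{Kah06,KL09}, and it is applied to hyperbolic components by Dudko and Luo \cite{DL25}. The unlinking argument in Lemma \ref{Unfolded} is a form of the non-crossing principle used in those works. The estimate in \S\ref{SecConnected} is modeled on the extremal length methods of Kahn, Pilgrim and D.~Thurston \cite{KPT22,Thu20}. Section numbers for \cite{Luo22} refer to the arXiv version.

\section{Invariant annuli}\label{SecAnnuli}
In this section, we set up notation and show that a lower bound on the modulus controls the multipliers.

\subsection*{Pieces}
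The annulus $\{1<|z|<e^{2\pi m}\}$ has modulus $m$. Given an invariant annulus $A$ of $f$, we put
$$W=1/\modu A,\qquad U_i=A\cup K_i\quad(i=0,1).$$
Each $U_i$ is a hyperbolic disk. List the components $A_1,\dots,A_k$ of $f^{-1}(A)$, and the components $Y_0=K_0,Y_1,\dots,Y_k=K_1$ of its complement, in their natural order. By the Riemann--Hurwitz formula, $f:A_s\to A$ is a covering. So all critical values lie in $K_0\cup K_1$, and $\modu A_s\ge1/(dW)$.

The $Y_s$ are mapped alternately onto $K_0$ and $K_1$. The components of $f^{-1}(U_0)$ and $f^{-1}(U_1)$ are the sets
$$B_s=A_s\cup Y_s\cup A_{s+1},\qquad A_0=A_{k+1}=\emptyset.$$
All but $B_k$ lie in $U_0$, and all but $B_0$ lie in $U_1$. The annulus $A$ is also invariant under $f^n$, with $k^n$ in place of $k$. We call the corresponding sets $B_s$ the \emph{pieces of depth $n$}.

After replacing $f$ by $f^2$, each $K_i$ is either fixed, or mapped onto the other one, which is fixed. If $f(K_0)=K_0$, then $f:B_0\to U_0$ is polynomial-like. Its filled Julia set is $K_0$, because $K_0$ is completely invariant under it, non-degenerate and has connected complement. Hence in all cases $\partial K_i\subset J(f)$, the interior of $K_i$ lies in the Fatou set, and the closed pieces containing $K_i$ shrink to $K_i$ as the depth grows. In particular $A$ is a union of Julia points and whole Fatou components, which is why markings preserve invariance.

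\begin{lem}\label{Gap}
If $J(f)$ is disconnected, then some Fatou component $G\subset A$ separates $K_0$ from $K_1$ and satisfies $f(G)\subset K_0\cup K_1$.
\end{lem}
\begin{proof}
No cycle of Fatou components lies in $A$, since $A$ contains no critical value and $f:f^{-1}(A)\to A$ strictly expands the hyperbolic metric of $A$. So every Fatou component eventually lands in $K_0\cup K_1$, where all Fatou components are simply connected. Hence there is a multiply connected one, $G\subset A$, whose image $D$ is simply connected. Then $D$ contains a critical value, so $D\subset K_0\cup K_1$.

Each component of $\hat\C-G$ contains a component of $f^{-1}(\hat\C-D)$, hence some $A_s$, hence $K_0$ or $K_1$. As there are at least two such components, $G$ separates $K_0$ from $K_1$.
\end{proof}

\subsection*{From moduli to multipliers}
\begin{prop}\label{Lipschitz}
Let $f$ have degree $d$ and an invariant annulus of modulus at least $c>0$. Then $|(f^q)'(z)|\le\Lambda^q$ whenever $f^q(z)=z$, where $\Lambda=\Lambda(d,c)$. A sequence of such maps degenerates if and only if the moduli tend to infinity.
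\end{prop}
\begin{proof}
Normalize so that $0\in K_0$, $\infty\in K_1$ and $\max_{K_0}|z|=1$. Put $R=\min_{K_1}|z|$ and $R'=\max(1,R)$. Two continua separated by an annulus of modulus at least $c$ can be close in the spherical metric only if one of them is small. It follows that $R$ is bounded below, and then that the spherical distance between $K_0/t$ and $K_1/t$ is bounded below, uniformly for $t\in[1,R']$.

Let $t(z)$ be the point of $[1,R']$ nearest to $|z|$. We claim that the derivative of $f$ is at most $\Lambda(d,c)$ in the metric
$$\varrho=\frac{t(z)\,|dz|}{t(z)^2+|z|^2}.$$
This gives the bound on multipliers. If the claim fails, there are maps $f_j$ and points $z_j$ such that, with $s_j=t(z_j)$ and $t_j=t(f_j(z_j))$, the maps $g_j(z)=f_j(s_jz)/t_j$ have unbounded spherical derivative at $z_j/s_j$. After passing to a subsequence, $z_j/s_j\to z_*$, and $g_j$ converges off a finite set to a rational map $g$, possibly constant \cite[Lemma 4.2]{DeM05}.

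Take a small disk $V'$ about $g(z_*)$ and a small disk $V$ about $z_*$ with $g_j(\partial V)\subset V'$ for large $j$. Since the $g_j$ are not normal at $z_*$, we may assume $g_j(V)\supset\hat\C-V'$. One of the sets $K_i/t_j$ misses $V'$, so $V$ contains a whole component $Y_s/s_j$ of its preimage. Therefore $V$ contains $K_0/s_j$ or $K_1/s_j$. But by the definition of $t(z)$, the set $(K_0\cup\{z_j\})/s_j$ contains $0$ and a point of modulus at least $1$, and $(K_1\cup\{z_j\})/s_j$ contains $\infty$ and a point of modulus at most $1$. Neither fits in $V$, which proves the claim.

If $\modu A$ is bounded above, so is $R$. Then $\varrho$ is comparable to the spherical metric, and $f$ stays in a compact set. If instead $\modu A\to\infty$, the second annulus of $f^{-2}(A)$ has modulus tending to infinity, so one of its complementary components shrinks to a point. Each of the two is mapped onto $\hat\C$ by $f^2$, so no choice of representatives has a convergent subsequence.
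\end{proof}

\section{Hyperbolic disks and asymptotic cones}
In this section, we collect four estimates for hyperbolic disks. We write $d_U$ for the hyperbolic distance of $U$, and $a\lesssim b$ for an inequality up to a constant factor.

The capacity $\capa_UZ$ of a continuum $Z$ in a disk $U$ is the infimum of the Dirichlet integrals of compactly supported functions equal to $1$ on $Z$. It is the reciprocal of the modulus of the annulus between $Z$ and $\partial U$. By Gr\"otzsch's extremal problem, $\diam_UZ\lesssim\capa_UZ$, and a geodesic segment of length $\ell$ has capacity $\lesssim\ell+1$.

\begin{lem}\label{Pullback}
Let $U,U'$ be hyperbolic disks, $B\subset U'$ a domain, and $g:B\to U$ a proper holomorphic map of degree at most $e$. Then
$$d_{U'}(z,g^{-1}(y))\lesssim_e d_U(g(z),y)+1\qquad(z\in B,\ y\in U).$$
Hence each component of the preimage of a ball of radius $r$ has $U'$-diameter $\lesssim_e r+1$.
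\end{lem}
\begin{proof}
Lift the geodesic $\sigma$ from $g(z)$ to $y$ to a path $\tilde\sigma$ starting at $z$. Pulling back test functions gives $\capa_{U'}\tilde\sigma\le e\capa_U\sigma$, and the inequality follows. A component as in the last statement is connected and is covered by $e$ balls of radius $\lesssim_e r+1$.
\end{proof}

\begin{lem}\label{Size}
Let $A$ be an invariant annulus of a map $f$ of degree $d$.
\begin{enumerate}
\item For $i=0,1$, the set $K_i\cup Y_1\cup\dots\cup Y_{k-1}$ has $U_i$-diameter $\lesssim_dW$.
\item If $f(Y_1)=K_i$ and $\delta$ is the $U_i$-diameter of the set of critical values in $K_i$, then $W\lesssim_d\delta+1$.
\end{enumerate}
\end{lem}
\begin{proof}
The set in (1) is surrounded in $U_i$ by $A_k$ or $A_1$, of modulus at least $1/(dW)$. For (2), join one critical value in $K_i$ to the others by geodesics of $U_i$. The resulting tree $S$ has capacity $\lesssim_d\delta+1$. The preimage of the annulus $U_i-S$ has a component adjacent to the boundary of $B_1$, and this component is essential in $A$. Hence $W\le d\capa_{U_i}S$.
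\end{proof}

\begin{lem}\label{Half}
Let $Z$ be a continuum in a hyperbolic disk $U$, and $x,y\in Z$. The harmonic measure of $Z$ in $U-Z$ is at least $1/2$ at each point of the geodesic $[x,y]$ outside $Z$. Consequently, if $g:U\to U'$ is holomorphic and $g(Z)$ lies in a ball of radius $r$, then $g([x,y])$ lies in the concentric ball of radius $r+O(1)$.
\end{lem}
\begin{proof}
Let $Z'$ be the reflection of $Z$ in the complete geodesic through $x$ and $y$. Then $Z\cup Z'$ separates each point of $[x,y]-Z$ from $\partial U$, so the first claim follows by symmetry. The second follows by the maximum principle, because the harmonic measure of a ball is below $1/2$ beyond a bounded distance from it.
\end{proof}

\subsection*{Asymptotic cones}
Fix a non-principal ultrafilter $\omega$, and consider sequences indexed by $j$, with $W_j\to\infty$. We usually omit $j$. Statements are meant $\omega$-almost surely, and $o(W)$ denotes a quantity whose ratio to $W$ has $\omega$-limit $0$. The \emph{cone} of a sequence of pointed hyperbolic disks is their ultralimit for the metrics $d_U/W$. It is an $\R$-tree. The next lemma is a form of McMullen's description of Blaschke products \cite{McM09}.

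\begin{lem}\label{Isometry}
Proper maps $g:U'\to U$ of bounded degree between pointed hyperbolic disks induce a map of cones that is isometric on every segment whose interior contains no limit of critical points.
\end{lem}
\begin{proof}
Blaschke products of bounded degree that fix $0$, and whose critical points tend to the circle, subconverge to rotations. So a geodesic whose distance to the critical points tends to infinity is mapped to a curve of speed $1-o(1)$ and geodesic curvature $o(1)$. The endpoints of such a curve are at distance $1-o(1)$ times its length.
\end{proof}

\section{Collapse of Fatou components}\label{SecCollapse}
In this section, $f=f_j$ is a sequence of rational maps of degree $d$ with invariant annuli such that $W\to\infty$. We prove the following, and deduce Theorem \ref{Uniform}.

\begin{prop}\label{Collapse}
Any sequence of Fatou components $D\subset K_i$ satisfies $\diam_{U_i}D=o(W)$.
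\end{prop}

By passing to $f^2$ and using Lemma \ref{Pullback}, we may assume $i=0$ and $f(K_0)=K_0$. Write $U=U_0$, and let $U^m$ be the piece of depth $m$ containing $K_0$. Let $T_m$ be the cone of $U^m$, based in $K_0$. By Lemma \ref{Size}, applied to iterates, and Lemma \ref{Pullback}, $K_0$ has diameter $O(W)$ in each $U^m$. Both $f$ and the inclusion induce $1$-Lipschitz maps $T_{m+1}\to T_m$.

\subsection*{Expansion on unfolded segments}
\begin{lem}\label{Unfolded}
Let $n\ge1$, and let $\beta$ be a subsegment of a geodesic of $U^n$ joining two points of $K_0$. Suppose that $f^n:T_n\to T_0$ is isometric on the segment represented by $\beta$. Then the endpoints $x,y$ of $\beta$ satisfy
$$w:=\lim_\omega d_U(x,y)/W\lesssim k^{-n},$$
with an absolute constant.
\end{lem}
\begin{proof}
Assume $w>0$. Let $\zeta$ map $U$ conformally onto $\{|\im\zeta|<\pi/2\}$, with $\zeta(x)=0$ and $\zeta(y)=d_U(x,y)$. The hyperbolic metric of $U$ dominates $|d\zeta|$.

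\emph{Step 1: an energy bound.}
The core geodesic $\Gamma$ of $A$ has length $\pi W$. Parameterize it at constant speed by $\T=\R/\Z$. It bounds closed disks $\Omega_i\supset K_i$. Give $\Omega_i$ the Riemannian metric of $U_i$, and $f^{-n}(\Omega_i)$ the pullback of this metric. The boundary of $\Omega_i$ has length at most $\pi W$, so by the isoperimetric inequality its area is at most $\pi W$.

Put $N=k^n-1$. Let $\Gamma_1,\dots,\Gamma_N$ be the components of $f^{-n}(\Gamma)$ in order, omitting the one nearest to $K_1$. Both pieces of depth $n$ that contain a given $\Gamma_s$ lie in $U$. By Lemma \ref{Half}, $\beta$ lies in the closed disk bounded by $\Gamma_1$ that contains $K_0$. Lifting the parameterization of $\Gamma$, we parameterize $\bigcup\Gamma_s$ by a union of circles $\tilde\T$, so that $f^n$ becomes a locally isometric covering $p:\tilde\T\to\T$ independent of $j$.

The functions $u_j=\re\zeta/W$ on $\tilde\T$ are bounded and $\pi$-Lipschitz. Let $u$ be their uniform $\omega$-limit. We claim that
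\begin{equation}\label{Energy}
\int_{\{0<u<w\}}|u'|^2\lesssim w.
\end{equation}
Uniformize the component of $f^{-n}(A)$ around $\Gamma_s$ by the strip $\{|\im\xi|<\pi/2\}$, and bound $|d\zeta/d\xi|^2$ at each real $\xi$ by its mean over the unit disk about $\xi$. These disks have bounded hyperbolic radius, and the annuli are disjoint. So the integral of $|d\zeta/d\xi|^2\,|d\xi|$ over the part of $\bigcup\Gamma_s$ where $0\le u_j\le w$ is $\lesssim$ the $\zeta$-area of $\{-O(1)<\re\zeta<wW+O(1)\}$, which is $\lesssim wW$. Rescaling and lower semicontinuity give \eqref{Energy}.

\emph{Step 2: chains.}
Call a path \emph{short} if its length is $o(W)$. For $\theta,\theta'\in\T$, write $\theta\sim_i\theta'$ if the corresponding points of $\Gamma$ are joined by a short path in $\Omega_i$. This is a closed equivalence relation. Paths in $\Omega_i$ with linked endpoints intersect, so distinct classes are unlinked. Therefore only countably many classes have more than two points.

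Call $\theta$ \emph{bad} if, for some $i$, its $\sim_i$-class has more than two points, or it is at $U_i$-distance $o(W)$ from a critical value of $f^n$. The bad points lie in countably many fibers of the maps from $\T$ to the cones of $U_0$ and $U_1$. By Lemma \ref{Pullback}, $u$ takes only finitely many values on the $p$-preimage of each such fiber. Hence
$$X=\{t\in(0,w):p(u^{-1}(t))\text{ contains no bad point}\}$$
has countable complement in $(0,w)$.

Say that two distinct points of $u^{-1}(X)$ are \emph{$i$-adjacent} if they are joined by a short path in $f^{-n}(\Omega_i)$. By Lemma \ref{Pullback}, $u$ has the same value at adjacent points. A short loop in $U_i$ based at a point that is not bad lies in a ball without critical values, so all its lifts are closed. It follows that $p$ sends an $i$-adjacent pair onto the two points of a $\sim_i$-class, and that each point is $i$-adjacent to at most one other.

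Let $E_0$ consist of the points of $u^{-1}(X)$ that lie on $\Gamma_1$ at $U^n$-distance $o(W)$ from $\beta$. Then $p$ is injective on $E_0$. Indeed, by the hypothesis on $\beta$, two points of $E_0$ with the same image represent the same point of $T_n$. The $U^n$-geodesic between them is then mapped to a short loop, so they are equal.

Let $E$ be the set of points joined to $E_0$ by a chain of at most $N$ adjacencies. It is the intersection of $u^{-1}(X)$ with a closed set. A shortest chain alternates between $0$- and $1$-adjacencies, so it has one of $2N+1$ patterns. A point of $E$ is determined by its image under $p$ and by this pattern: they determine the image of the starting point, then the starting point, and then the chain. So $p|_E$ is at most $(2N+1)$-to-one, and the length of $E$ satisfies
\begin{equation}\label{Measure}
|E|\le2N+1.
\end{equation}

\emph{Step 3: for almost every $t\in X$, the set $E\cap u^{-1}(t)$ has at least $N$ points.}
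Let $\alpha_t$ be the crosscut $\{\re\zeta=tW\}$. The push-forwards of the measures $|u_j'|\,d\theta$ under $u_j$ have bounded mass; let $\mu$ be their $\omega$-limit. For almost every $t$ we have $\mu([t-\eta,t+\eta])=O(\eta)$ as $\eta\to0$. Fix such a $t\in X$, and average over $|t'-t|<\eta$. The mean number of points of $\alpha_{t'}\cap\bigcup\Gamma_s$ is bounded independently of $\eta$. The pulled back metrics have total area at most $2\pi d^nW$, so by the Cauchy--Schwarz inequality the mean length of $\alpha_{t'}$ in these metrics is at most $\pi d^{n/2}\eta^{-1/2}$. A diagonal choice gives $t_j\to t$ such that $\alpha_{t_j}$ is short and meets $\bigcup\Gamma_s$ a bounded number of times.

The crosscut $\alpha_{t_j}$ meets $\beta$. Follow it from $\beta$ until it first meets $\Gamma_N$. The limits of the successive intersection points form a finite sequence in $u^{-1}(t)$ that visits every $\Gamma_s$, and consecutive terms are equal or adjacent. The first term lies in $E_0$, by Lemma \ref{Pullback} with $B=U'=U^n$. So at least $N$ points are connected to it by chains, and hence at least $N$ by chains of length at most $N$.

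Combining Step 3 with \eqref{Energy} and \eqref{Measure}, we get
$$Nw\le\int_E|u'|\le|E|^{1/2}\Big(\int_E|u'|^2\Big)^{1/2}\lesssim(Nw)^{1/2}.$$
Thus $w\lesssim1/N\lesssim k^{-n}$.
\end{proof}

\subsection*{The Schwarz lemma argument}
\begin{proof}[Proof of Proposition \ref{Collapse}]
Label the critical points of $f^2|_{U^2}$; they lie in $K_0$. Distances in $T_m$ increase with $m$. So there are $m_0\ge2$ and $\eta>0$ such that any two of these points either coincide in every $T_m$, or are more than $\eta$ apart in $T_{m_0}$.

Suppose that $\diam_UD>\epsilon W$ for some $\epsilon>0$, which we may take as small as we like. Let $\sigma$ be a unit speed geodesic of $D$ joining two points at $U$-distance more than $\epsilon W$. The maps $f^l:D\to U$ do not increase hyperbolic distances, so
$$t\mapsto\sup_{l\ge0}\diam_Uf^l(\sigma[0,t])$$
is continuous, and takes the value $\epsilon W$. Hence there are an arc or curve $Z\subset K_0$, of the form $f^l(\sigma[0,t])$, and points $x,y\in Z$ with
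$$d_U(x,y)\ge\epsilon W/2,\qquad\diam_Uf^l(Z)\le\epsilon W\quad\text{for all }l\ge0.$$
By Lemma \ref{Pullback}, $\diam_{U^{m_0}}f^l(Z)\lesssim_{m_0}\epsilon W$ for all $l$.

Fix $n>m_0$ and let $\beta$ be the geodesic of $U^n$ from $x$ to $y$. For $l\le n-m_0$, apply Lemma \ref{Half} to $f^l:U^n\to U^{m_0}$. It shows that $f^l(\beta)$ has diameter $\lesssim_{m_0}\epsilon$ in $T_{m_0}$. We choose $\epsilon$, independently of $n$, so that this is less than $\eta$. Then the image of $\beta$ in $T_{n-l}$ contains at most one of the labeled critical points.

By Lemma \ref{Isometry}, each application of $f^2$ therefore at most doubles the number of segments into which $\beta$ must be cut to be mapped isometrically. The last $m_0$ or so iterates multiply this number by a factor independent of $n$. So $\beta$ is a union of $O(2^{n/2})$ segments on which $f^n$ is isometric. Lemma \ref{Unfolded} gives $\epsilon/2=O(2^{n/2}k^{-n})$, which is false for large $n$.
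\end{proof}

\begin{proof}[Proof of Theorem \ref{Uniform}]
Suppose there are such maps with $W\to\infty$, and take $G$ as in Lemma \ref{Gap}. It lies in a piece $B_s$ with $0<s<k$, so $B_s\subset U_0\cap U_1$. By Proposition \ref{Collapse} and Lemma \ref{Pullback}, $G$ has diameter $o(W)$ in both $U_0$ and $U_1$. Since $G$ contains a Jordan curve that surrounds $K_i$ in $U_i$, we get $\diam_{U_i}K_i=o(W)$ for both $i$. This contradicts Lemma \ref{Size}(2). The bound on multipliers follows from Proposition \ref{Lipschitz}.
\end{proof}

\section{Annular components with connected Julia sets}\label{SecConnected}
In this section, we prove Theorem \ref{Connected}. Since its Julia sets are connected, $\HC$ contains a postcritically finite map $f_0$ \cite{McM88,Mil12}, and we may assume that $A$ is an invariant annulus of $f_0$. Every Fatou component of $f_0$ is a disk with a unique \emph{center}, a point that eventually lands on an attracting cycle. All critical points are centers.

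\subsection*{Edge paths for the center}
Choose a center $x_*\in Y_1$, and let $P$ be the union of the forward orbits of $x_*$ and of the critical values. It is finite, and $P\cap A=\{x_*\}$. Join $x_*$ to every other point of $P$ by smooth arcs that are otherwise disjoint, using arcs in $U_i$ for the points in $K_i$. We obtain a tree $\G$. Put $\G_n=f_0^{-n}(\G)$. A homotopy of paths \emph{rel $P$} fixes the endpoints and keeps the interiors off $P$.

\begin{lem}\label{Model}
Let $e\subset U_i$ be an edge of $\G$. There are $\epsilon_n\to0$ with the following property. For all large $n$ and any weights $w(\tilde e)\ge0$ on the edges of $\G_n$, there is an edge path $\tilde e_1\cdots\tilde e_m$ in $\G_n$ such that
\begin{enumerate}
\item it misses the piece of depth $n$ containing $K_{1-i}$;
\item after a modification in arbitrarily small neighborhoods of its vertices, it is homotopic to $e$ in $U_i$ rel $P$;
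\item $\sum_lw(\tilde e_l)\le\epsilon_n\big(\sum_{\tilde e}w(\tilde e)^2\big)^{1/2}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\G^*$ be a smooth dual graph of $\G$, with one vertex and one loop crossing each edge, and put $\G_n^*=f_0^{-n}(\G^*)$. Each face of $\G_n^*$ is a disk containing exactly one vertex of $\G_n$, and each edge $\tilde e$ of $\G_n$ crosses exactly one edge $\tilde e^*$ of $\G_n^*$.

Almost every point converges to a cycle in $P$. So the $n$-th preimage of a compact subset of $\hat\C-P$ has area tending to $0$. By the Koebe distortion theorem, the spherical lengths $\ell(\tilde e^*)$ satisfy
$$\delta_n:=\sum_{\tilde e}\ell(\tilde e^*)^2\to0.$$
For the same reason, each face of $\G_n^*$ lies within distance $\eta_n$ of the Fatou component of its vertex, where $\eta_n\to0$.

A small forward invariant neighborhood $V$ of $P$ misses every $\G_n^*$. Take arcs $e_\tau$, $\tau\in[0,1]$, homotopic to $e$ in $U_i$ rel $P$, that foliate a smooth rectangle outside $V$. The mean number of intersections of $e_\tau$ with $\tilde e^*$ is $\lesssim\ell(\tilde e^*)$. By the Cauchy--Schwarz inequality, some $e_\tau$ is transverse to $\G_n^*$ and crosses edges $\tilde e_1^*,\dots,\tilde e_m^*$ for which (3) holds with $\epsilon_n\lesssim\delta_n^{1/2}$. In each face, push $e_\tau$ onto the two half edges of $\G_n$ and a small path around the vertex. This homotopy is rel $P$, and stays in the closed faces met by $e_\tau$.

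It remains to locate these faces. Let $B^q$ be the piece of depth $q$ containing $K_{1-i}$, and fix $q$ so that $\overline{B^q}$ misses all the $e_\tau$. Since $\partial B^q\subset J(f_0)$, for large $n$ the Fatou component associated with such a face is disjoint from $B^q$. The closed face then misses $B^{q+1}\Subset B^q$. This gives (1) and (2).
\end{proof}

\subsection*{Comparison with a degenerate map}
\begin{proof}[Proof of Theorem \ref{Connected}]
Suppose there are maps $f=f_j$ in $\HC$ and markings $\phi$ such that $W=1/\modu\phi(A)\to\infty$. Implied constants below may depend on the sequence, but not on $j$ or $n$.

\emph{Step 1: transport.}
Let $\PP$ be the union of the Fatou components of $f_0$ that meet $P$. On the Fatou components outside $f_0^{-1}(\PP)$, the map $f_0$ is univalent, and so is $f$ on their images under $\phi$. Redefine $\phi$ on these components as $f^{-1}\circ\phi\circ f_0$, inductively on the time needed to reach $\PP$. This does not change $\phi$ near the boundary of any component. As the diameters of the components tend to $0$, the new $\phi$ is again a homeomorphism.

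We move all objects to the plane of $f$ by $\phi$, keeping their names. Then $\hat f=\phi f_0\phi^{-1}$ acts on Fatou components as $f$ does, and $\hat f^n=f^n$ outside $f^{-n}(\PP)$.

\emph{Step 2: crossing numbers.}
By Lemma \ref{Size}(1), $P\cap U_i$ has $U_i$-diameter $O(W)$, so it spans a finite tree $S_i$ in the cone of $U_i$. Take as vertices the limits of points of $P$ and the branch points, and represent each vertex $a$ by points $a_j\in U_i$. Each component of $\PP\cap U_i$ has diameter $o(W)$, by Proposition \ref{Collapse} and, for the component of $x_*$, Lemma \ref{Pullback}. So there are balls $\Delta_a\subset U_i$ about the $a_j$, with radii at least $2$ but $o(W)$, that cover $\PP\cap U_i$.

For an edge $ab$ of $S_i$, let $R_{ab}$ be the union of the complete geodesics, called \emph{leaves}, that are orthogonal to the middle third of $[a_j,b_j]$. Since $S_i$ is a tree, the sets $R_{ab}$ and $\Delta_a$ in $U_i$ are pairwise disjoint, and the $1$-neighborhood of $[a_j,b_j]$ meets only $R_{ab}$, $\Delta_a$ and $\Delta_b$. Choose one leaf in each $R_{ab}$. These leaves cut $U_i$ into convex cells, each containing exactly one ball, which are adjacent as the vertices of $S_i$ are.

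For an edge $e\subset U_i$ of $\G$, let $\kappa(e)$ be the least number of crossings with the chosen leaves of a path homotopic to $e$ in $U_i$ rel $P$. It does not depend on the choice of leaves. Put $\kappa=\max_e\kappa(e)$. The critical values of $f$ lie in $\PP$, so by Lemma \ref{Size}(2) some $S_i$ is not a point. Hence $\kappa\ge1$. Fix $e$ with $\kappa(e)=\kappa$, say $e\subset U_0$.

\emph{Step 3: a lower bound.}
Fix a large $n$, and let $\mathcal B$ be the set of pieces of depth $n$ that lie in $U_0$. For $B\in\mathcal B$ with $f^n(B)=U_i$, take the preimages in $B$ of the balls $\Delta_a\subset U_i$, and let $\tilde\Delta$ be the union of all these sets. By Lemma \ref{Pullback}, it has boundedly many components, each of $U_0$-diameter $o(W)$. So for each edge $ab$ of $S_0$, the leaves that miss $\tilde\Delta$ fill at least half of the middle third of $[a_j,b_j]$.

Map $U_0$ onto the strip $\{|\im\zeta|<\pi/2\}$ so that $[a_j,b_j]$ is real, and the leaves are vertical. Let $\rho=|d\zeta|$ on the leaves of $R_{ab}$ that miss $\tilde\Delta$. Do this for each edge of $S_0$, and let $\rho=0$ elsewhere. Then $\rho$ has area $\lesssim W$. Counting crossings with these leaves shows that
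\begin{equation}\label{Lower}
\ell_\rho(\gamma)\gtrsim\kappa W\quad\text{for every $\gamma$ homotopic to $e$ in $U_0$ rel $P$.}
\end{equation}

\emph{Step 4: an upper bound.}
Define a conformal metric $\rho_i$ on $U_i$ by
$$\rho_i(y)^2=\sum\rho(z)^2/|(f^n)'(z)|^2,$$
summed over the $z\in f^{-n}(y)$ that lie in a piece $B\in\mathcal B$ with $f^n(B)=U_i$. It has area $\lesssim W$, and vanishes on the balls. For an edge $ab$ of $S_i$, the equidistant curves within distance $1$ of $[a_j,b_j]$ join $\Delta_a$ to $\Delta_b$, and form a family of extremal length $\lesssim W$. So one of them has $\rho_i$-length $\lesssim W$.

Each cell deformation retracts onto its ball. Hence every edge $e'\subset U_i$ of $\G$ is homotopic in $U_i$ rel $P$ to a path $\gamma_{e'}$ made of $\kappa(e')$ of these curves and of paths inside the balls. Thus $\ell_{\rho_i}(\gamma_{e'})\lesssim\kappa W$.

Let $\tilde e$ be an edge of $\G_n$ over $e'\subset U_i$. Lifting the homotopy by $\hat f^n$ deforms $\tilde e$, inside its piece $B$ over $U_i$, to a lift $\gamma_{\tilde e}$ of $\gamma_{e'}$. Put $w(\tilde e)=\ell_\rho(\gamma_{\tilde e})$ if $B\in\mathcal B$, and $w(\tilde e)=0$ otherwise. On $B-\tilde\Delta$ we have $\hat f^n=f^n$, and on $\tilde\Delta$ we have $\rho=0$. So Minkowski's inequality gives
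$$\sum_{\tilde e\text{ over }e'}w(\tilde e)^2\le\ell_{\rho_i}(\gamma_{e'})^2\lesssim(\kappa W)^2.$$

Take the edge path of Lemma \ref{Model} for $e$ and these weights. By (1), the pieces of all its edges belong to $\mathcal B$. Replace each $\tilde e_l$ by $\gamma_{\tilde e_l}$. The modifications near the vertices take place in $\tilde\Delta$, so they have $\rho$-length $0$. By (2) and (3), we obtain a path homotopic to $e$ in $U_0$ rel $P$ whose $\rho$-length is $\lesssim\epsilon_n\kappa W$. For large $n$ this contradicts \eqref{Lower}.
\end{proof}

\section{An example with connected Julia set}
In this section, we prove Theorem \ref{Example}. Write $f=f_R$, with $R$ large. Since
$$\frac1{f(z)}=\frac2{z(3-z^2)}+\frac{2z^3}{R(3z^2-R^2)},$$
the map $f$ has degree $6$. It is real and odd, it satisfies $f(R/z)=f(z)$, and it converges to $Q$ locally uniformly on $\C$ as $R\to\infty$.

\subsection*{Hyperbolicity}
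The critical points $\pm1$ of $Q$ are fixed. So $f$ has real attracting fixed points $\pm q$ near $\pm1$, each attracting a nearby critical point. Moreover $f$ has a cubic polynomial-like restriction close to $Q$, whose filled Julia set $K_0$ is connected and uniformly bounded. Put $K_1=\{z:R/z\in K_0\}$. It contains two more critical points, with the same values as the first two.

On the circle $z=\sqrt R\,e^{i\vartheta}$ we have $R/z=\bar z$, and so
$$\frac R{f(z)}=2R\re\frac1{Q(z)}=-\frac4{\sqrt R}\big(\cos3\vartheta+O(1/R)\big).$$
This real function has six local extrema with values $\pm(4+o(1))/\sqrt R$. They are the remaining six critical points of $f$. So each of their critical values $v$ has $R/v$ real, small and non-zero.

Now $Q(x)/x\ge11/8$ on $(0,1/2]$, and $[1/2,1]$ is a compact subset of the basin of $1$ under $Q$. Hence, for large $R$, the interval $(0,1]$ lies in $K_0$ and is attracted by $f$ to $q$. Likewise $[-1,0)$ is attracted to $-q$. Thus $v\in K_1$, and the orbit of $f(v)=f(R/v)$ converges to $\pm q$. So $f_R$ is hyperbolic for all large $R$. By continuity, these maps lie in one hyperbolic component.

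\subsection*{The invariant annulus}
The annulus $A=\hat\C-(K_0\cup K_1)$ contains no critical value, and $f^{-1}(K_0)=K_0\cup K_1$ by counting degrees. Each component of $f^{-1}(A)$ is therefore an annulus in $A$ with exactly one end on $K_0\cup K_1$. There are two of them, one adjacent to each $K_i$, so $A$ is invariant. Clearly $\modu A\to\infty$. By Proposition \ref{Lipschitz}, $[f_R]$ degenerates and its multipliers stay bounded.

\subsection*{Connectedness}
The circle $i\R\cup\{\infty\}$ is forward invariant, and does not contain the only attracting cycles $\pm q$. So it lies in $J(f)$. It joins $0\in K_0$ to $\infty\in K_1$, and hence no Fatou component separates $K_0$ from $K_1$. By Lemma \ref{Gap}, $J(f)$ is connected. This proves Theorem \ref{Example}. \qed

\section{The dichotomy}
In this section, we produce an invariant annulus from a limiting map without repelling cycles, and finish the proof of Theorem \ref{Main}.

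\subsection*{The limiting map}
We recall what we need from \cite[\S\S4, 7, 8]{Luo22}. Let $[f_j]$ degenerate, and put $r_j=r([f_j])$. Suitable representatives define a rational map $\mathbf f$ of degree $d$ over the complexified Robinson field, with no totally invariant point in the Berkovich hyperbolic space. Elements $\mathbf z$ of this field are represented by sequences $(z_j)$, with $\log|\mathbf z|=\lim_\omega\log|z_j|/r_j$. The map acts by $(z_j)\mapsto(f_j(z_j))$. Its critical points, periodic points and multipliers are represented by those of the $f_j$.

Suppose that $\mathbf f$ has no repelling classical cycle. Then it has the following form, by \cite[Proposition 11.5 and Corollary 11.6]{Luo22}; see also \cite{FRL25}. In a suitable coordinate there are numbers
$$a=a_1<b_1\le a_2<\dots<b_k=b,\qquad k\ge2,$$
such that $\mathbf A=\{a<\log|\mathbf z|<b\}$ contains no critical value, and $\mathbf f^{-1}(\mathbf A)$ is the union of the annuli $\{a_s<\log|\mathbf z|<b_s\}$. On these, $\log|\mathbf f(\mathbf z)|=F(\log|\mathbf z|)$, where $F$ maps each $(a_s,b_s)$ affinely onto $(a,b)$ with slope $\pm d_s$, $d_s\ge2$, and $\sum d_s=d$. In particular, the complement of $\mathbf A$ is forward invariant.

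For an interval $I$, write $A(I)=\{z:\log|z|/r_j\in I\}$. Let $I\Subset(a,b)$ be open and $\eta>0$. Then $\omega$-almost surely $A(I)$ has no critical value, and $f_j^{-1}(A(I))$ consists of $k$ annuli separating $0$ from $\infty$. The $s$-th one lies between $A(I_s^-)$ and $A(I_s^+)$, where $I_s^\pm$ is the $s$-th component of $F^{-1}(I)$, enlarged or shrunk by $\eta$ \cite[Lemmas 8.2 and 8.4]{Luo22}.

\begin{prop}\label{Annular}
If all $[f_j]$ lie in a hyperbolic component $\HC$ and $\mathbf f$ has no repelling classical cycle, then $\HC$ is annular.
\end{prop}
\begin{proof}
Fix a small $\epsilon>0$ and put $A^0=A((a+\epsilon,b-\epsilon))$. We first show that, $\omega$-almost surely, $A^0$ misses the forward orbits of the critical values of $f=f_j$.

The map $F$ has periodic points in $(a,a+\epsilon)$ and in $(b-\epsilon,b)$. Let $t$ be one of them, of period $q$, and let $I$ be a small interval about $t$. A component of $f^{-q}(A(I))$ is compactly and essentially contained in $A(I)$, and covers it. The non-escaping set of this covering separates $0$ from $\infty$. It lies in $J(f)$, because $f^q$ is uniformly expanding on it. So $J(f)$ contains a separating set on each side of $A^0$.

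Since $\HC$ is fixed, there is $l_0$ such that every Fatou component meeting the orbit of a critical value contains a point $f^l(c)$, with $c$ critical and $1\le l\le l_0$. These points represent points outside $\mathbf A$. So they, and their Fatou components, lie beyond the two separating sets. This proves the claim.

As $\epsilon$ is small, the first and last components of $f^{-1}(A^0)$ contain the two boundary circles of $A^0$. Let $A^{m+1}$ be the union of $f^{-1}(A^m)$ and the sets lying between its components. Those sets lie in $A^0$, so $A^{m+1}\subset f^{-1}(A^m)\cup A^0$. By induction, the $A^m$ form an increasing sequence of annuli that miss the orbits of the critical values, and $f^{-1}(A^m)$ consists of $k$ essential subannuli of $A^{m+1}$.

Let $A=\bigcup A^m$. Then $f^{-1}(A)$ consists of $k$ essential subannuli of $A$, and the two complementary components of $A$ are components of $\hat\C-f^{-1}(A)$. Finally, some component of $f^{-2}(A)$ has other components on both sides, so it has finite modulus. Hence so does $A$, and its complementary components are non-degenerate. Thus $A$ is invariant.
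\end{proof}

\begin{proof}[Proof of Theorem \ref{Main} and Corollary \ref{MainCor}]
Suppose $\HC$ is annular. By Theorem \ref{Uniform} or Theorem \ref{Connected}, every map in $\HC$ has an invariant annulus whose modulus is at least a fixed $c>0$. Proposition \ref{Lipschitz} gives (1).

Suppose the conclusion of (2) fails for every $N$. Then there are $[f_j]\in\HC$ with $r_j\ge j$ and $L(C,[f_j])<r_j/j$ for all cycles of period at most $j$. The limit $\mathbf f$ has no repelling classical cycle, so $\HC$ is annular by Proposition \ref{Annular}. This proves (2).

By (2), a component that admits bounded escape is annular, and it is unbounded by definition. By (1), every degenerating sequence in an annular component has bounded lengths.
\end{proof}

\subsection*{Open questions}
By Proposition \ref{Lipschitz} and our lower bounds, an annular component is unbounded exactly when $\modu\phi(A)$ is unbounded above on it. This holds for nested components \cite[Theorem 11.1]{Luo22} and for the component of Theorem \ref{Example}. We have not found a topological criterion in general.

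\begin{question}
Which annular components with connected Julia sets are unbounded?
\end{question}

The constant in Theorem \ref{Connected} depends on the component, and we do not know whether it must.

\begin{question}
Are there hyperbolic maps of a fixed degree with invariant annuli of arbitrarily small modulus?
\end{question}

\end{document}
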